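\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Constr}[Lemma]{Construction}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
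\newcommand{\D}{\mathbf{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Isomorphism types and ampleness of cotilting modules]
{Isomorphism types and ampleness of cotilting modules over commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}\v{t}ov\'{\i}\v{c}ek, Trlifaj and Herbera constructed the cotilting modules over a commutative noetherian ring up to equivalence. We construct them up to isomorphism and give a complete system of invariants. We then determine when the construction yields ample modules, that is, modules which remain cotilting under every localization. Over an affine algebra of cardinality $\aleph_t$, the cotilting class with depth function $f$ is induced by an ample module if and only if $f(\q)\le f(\p)+1$ for all primes $\p\subseteq\q$ with $\htt(\q/\p)\le t+2$. In particular, $\mathbb C[x_1,x_2,x_3,x_4]$ has an ample cotilting module of injective dimension $2$ if and only if the Continuum Hypothesis holds.
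\end{abstract}

\maketitle

% ---------------------------------------------------------------------
\section{Introduction}

Over a commutative noetherian ring $R$, the cotilting classes $\C_f$ are parametrized by the bounded order-preserving functions $f\colon\Spec R\to\mathbb Z$ with $0\le f(\p)\le\depth R_\p$ \cite{APST}. \v{S}\v{t}ov\'{\i}\v{c}ek, Trlifaj and Herbera \cite[Theorem 4.12]{STH} used iterated injective covers to build a cotilting module $\prod_\p C_\p$ inducing $\C_f$, and they also found the minimal module inducing $\C_f$. The construction was later carried over to classes of cofinite type over all commutative rings \cite{HS}, and a closed formula was obtained for strictly increasing $f$ \cite{HNS}.

These results exhibit particular members of each equivalence class of cotilting modules. Theorem~\ref{thm:iso} below produces all the members, each exactly once. To a cardinal-valued function $\kappa$ on $\Spec R$ we attach a module $C(f,\kappa)$, from which $\kappa(\p)$ is recovered as the rank of a map between Ext groups. The cotilting modules inducing $\C_f$ are precisely the $C(f,\kappa)$ such that $\kappa$ is non-zero at the maximal elements of the fibres of $f$. For $f=0$ this is the Matlis classification of injective modules. For the height function of a finite dimensional regular ring, it is the parametrization of flat cotorsion modules due to Enochs \cite{En}.

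Our main concern is the behaviour of the construction under localization. Cotilting modules are preserved by colocalization \cite{TS}, but their localizations need not be cotilting. A cotilting module is called ample if all of them are. By \cite[Theorems 6.3 and 6.7]{STH}, ample modules exist for all $1$-cotilting classes, but not for a certain $2$-cotilting class over a complete regular local ring of dimension $2$. We know of no earlier example of an ample module of injective dimension greater than $1$.

It turns out that ampleness limits the speed at which $f$ may grow, and that the limit depends on the size of the spectrum. We call $f$ \emph{slow} if, for all primes $\p\subseteq\q$,
\begin{equation}\label{eq:slow}
f(\q)\ge f(\p)+2\quad\Longrightarrow\quad \htt(\q/\p)\ge3\ \text{ and }\ |\Spec R/\p|\le\aleph_{\htt(\q/\p)-3}.
\end{equation}
Over any excellent ring, the module $\prod_\p C_\p$ is ample whenever $f$ is slow (Theorem~\ref{thm:exist}). Our main result, Theorem~\ref{thm:main}, gives a strong converse for a class of rings which includes all algebras essentially of finite type over a field or over $\mathbb Z$. If $f$ is not slow, then every module inducing $\C_f$ fails to be cotilting after localization at some prime. As a consequence, over a polynomial ring in $e$ variables over a field of cardinality $\aleph_t$ with $t<\omega$, the largest injective dimension of an ample cotilting module is $\lceil e/(t+2)\rceil$ (Corollary~\ref{cor:affine}). The model for such a dependence on cardinality is Osofsky's computation of the projective dimension of quotient fields \cite{Os1}.

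% ---------------------------------------------------------------------
\section{Preliminaries}

All rings are commutative and noetherian, and multiplicative sets do not contain $0$. For $\p\in\Spec R$, we write $k(\p)$ for the residue field of $R_\p$ and $E(R/\p)$ for the injective hull of $R/\p$. Complexes are indexed cohomologically, and $\D(R)$ is the derived category. For a module or a bounded below complex $M$, put
\[
\mu^i(\p,M)=\dim_{k(\p)}\Ext^i_{R_\p}(k(\p),M_\p),\qquad
\depth M_\p=\inf\{i\mid\mu^i(\p,M)\neq0\}.
\]
The $i$th term of the minimal injective coresolution of $M$ is $\bigoplus_\p E(R/\p)^{(\mu^i(\p,M))}$, and minimal injective coresolutions are preserved by localization.

For a multiplicative set $S$, let $\Gamma_SM=\Ker(M\to M_S)$. If $I$ is injective, then
\begin{equation}\label{eq:split}
0\longrightarrow\Gamma_SI\longrightarrow I\longrightarrow I_S\longrightarrow0
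\end{equation}
is split exact. For a function $f$ on $\Spec R$, its restriction to $\Spec R_S$ is denoted by $f_S$.

We write $\Prod C$ for the class of direct summands of products of copies of $C$. The symbol $\perp$ refers to the vanishing of $\Ext^i_R$ for all $i\ge1$.

\begin{Def}
A module $C$ of finite injective dimension is \emph{cotilting} if $\Prod C\subseteq{}^\perp C$ and some injective cogenerator has a finite resolution by modules from $\Prod C$. It then \emph{induces} the \emph{cotilting class} $\C={}^\perp C$.

Following \cite{STH}, a cotilting module $C$ is \emph{ample} if $C_S$ is a cotilting $R_S$-module for every multiplicative set $S$. We call it \emph{pointwise ample} if $C_{R\setminus\p}$ is a cotilting $R_\p$-module for every prime $\p$.
\end{Def}

If $C$ induces $\C$, then $\Prod C$ equals $\Inj\C:=\C\cap\C^\perp$; see \cite[Chapter 15]{GT}.

\begin{Def}
A \emph{level function} is a bounded order-preserving map $f\colon\Spec R\to\mathbb Z$. We let $\I^f_i$ be the class of injective modules all of whose associated primes satisfy $f(\p)\le i$. We let $\Max f$ be the set of primes which are maximal within their fibre of $f$.

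A level function is a \emph{depth function} if $0\le f(\p)\le\depth R_\p$ for all $\p$. In this case we put
\[
\C_f=\{M\mid\depth M_\p\ge f(\p)\text{ for all }\p\in\Spec R\}.
\]
\end{Def}

We use the classification of cotilting classes in the following form. To pass to the formulation in \cite[Theorem 4.2]{STH}, take $Y_i=\{\p\mid f(\p)\le i\}$.

\begin{Th}[\cite{APST}]
The map $f\mapsto\C_f$ is a bijection from the depth functions onto the cotilting classes.
\end{Th}

Recall that a map $I\to M$ with $I\in\I$ is an \emph{$\I$-precover} if all maps from modules in $\I$ to $M$ factor through it. It is an \emph{$\I$-cover} if, in addition, each endomorphism of $I$ over $M$ is invertible. Every module has an $\I^f_i$-cover \cite[Proposition 3.2]{STH}. Covers are unique up to isomorphism, each precover is the direct sum of the cover and a zero map, and the kernel of a cover contains no non-zero direct summand of its domain \cite[\S1.2]{Xu}.

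% ---------------------------------------------------------------------
\section{Complexes of injective precovers}

In Section~\ref{sec:ample} we shall pass to factor rings and to functions with negative values. For this reason, we first study iterated precovers for an arbitrary level function $f$.

\begin{Def}
An \emph{$f$-complex} is a bounded complex $G$ such that, for every $i\in\mathbb Z$, we have $G^i\in\I^f_i$ and the map $G^i\to Z^{i+1}(G)$ to the module of cocycles is an $\I^f_i$-precover.
\end{Def}

The precovering condition says that $H^i\Hom_R(I,G)=0$ whenever $I\in\I^f_j$ and $i>j$. Equivalently, $H^i\Hom_R(E(R/\p),G)=0$ whenever $i>f(\p)$.

\begin{Lemma}\label{lem:vanish}
Let $G$ be an $f$-complex, let $c\in\mathbb Z$, and let $M$ be a bounded below complex with $\depth M_\q\ge f(\q)-c$ for all $\q$. Then $\Hom_{\D(R)}(M,G[i])=0$ for $i>c$.

This applies, with $c=f(\p)$, to every $\p$-power torsion $R_\p$-module $M$.
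\end{Lemma}

\begin{proof}
Let $I$ be the minimal injective coresolution of $M$, so that $I^j\in\I^f_{j+c}$. Morphisms into $G[i]$ can be computed in the homotopy category. For $i>c$ we get
\[
\Hom_{\D(R)}(I^j[-j],G[i])=H^{i+j}\Hom_R(I^j,G)=0 .
\]
Since $G$ is bounded, also $\Hom_{\D(R)}(I^{\ge l},G[i])=0$ for large $l$. The complex $I$ is an iterated extension of $I^{\ge l}$ and finitely many of the $I^j[-j]$, which proves the first claim. In the situation of the second claim, $\depth M_\q=\infty$ for all $\q\ne\p$.
\end{proof}

\begin{Lemma}\label{lem:fields}
A bounded complex $G$ with $G^i\in\I^f_i$ for all $i$ is an $f$-complex if and only if $H^i\Hom_R(k(\p),G)=0$ for all $\p$ and all $i>f(\p)$.
\end{Lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:vanish}. For sufficiency, let $i>f(\p)$, and write $E(R/\p)$ as the union of a chain $M_1\subseteq M_2\subseteq\cdots$ of $R_\p$-modules of finite length. The functor $H^i\Hom_R(-,G)$ vanishes on all $M_j$ and all $M_{j+1}/M_j$. Hence the tower $H^i\Hom_R(M_j,G)$ is zero, and the tower $H^{i-1}\Hom_R(M_j,G)$ has surjective transition maps. The tower of complexes $\Hom_R(M_j,G)$ also has surjective transition maps, so the Milnor sequence gives $H^i\Hom_R(E(R/\p),G)=0$.
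\end{proof}

\begin{Cor}\label{cor:loc}
Let $G$ be an $f$-complex and $S$ a multiplicative set. Then $G_S$ is an $f_S$-complex over $R_S$ if and only if
\[
H^i\Hom_R(k(\p),\Gamma_SG)=0\quad\text{whenever }\p\cap S=\emptyset\text{ and }i\ge f(\p)+2 .
\]
\end{Cor}

\begin{proof}
Let $\p\cap S=\emptyset$ and $i\ge f(\p)+2$. By \eqref{eq:split} and Lemma~\ref{lem:fields}, the displayed group is isomorphic to $H^{i-1}\Hom_{R_S}(k(\p),G_S)$. Now apply Lemma~\ref{lem:fields} over $R_S$.
\end{proof}

The next proposition recasts \cite[Theorem 3.5 and Lemma 5.1(i)]{STH}.

\begin{Prop}\label{prop:inj}
Let $f$ be a depth function. Every $f$-complex is an injective coresolution of a module in $\Inj\C_f$. Conversely, each $X\in\Inj\C_f$ has injective dimension at most $\max f$, and its minimal injective coresolution is an $f$-complex.
\end{Prop}

\begin{proof}
An $f$-complex $G$ is zero in negative degrees. It is exact in positive degrees by Lemma~\ref{lem:vanish} with $M=R$ and $c=0$. The minimal injective coresolution of $X=H^0(G)$ is a direct summand of $G$, so $X\in\C_f$. Applying Lemma~\ref{lem:vanish} to all $M\in\C_f$ gives $X\in\C_f^\perp$.

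Conversely, let $X\in\Inj\C_f$. Suppose that $c\ge0$ and that a module $M$ satisfies $\depth M_\q\ge f(\q)-c$ for all $\q$. Free modules belong to $\C_f$, so by the depth lemma a $c$th syzygy of $M$ belongs to $\C_f$. Thus $\Ext^i_R(M,X)=0$ for $i>c$. We may take any $M$ with $c=\max f$, and also $M=E(R/\p)$ with $c=f(\p)$. This gives the two assertions.
\end{proof}

% ---------------------------------------------------------------------
\section{Cotilting modules up to isomorphism}

In this section $f$ is a depth function and $n=\max f$.

\begin{Constr}\label{constr}
Let $\kappa$ assign a cardinal to each prime, and put
\[
J^i=\bigoplus_{f(\p)=i}E(R/\p)^{(\kappa(\p))}.
\]
Start with $Z^{n+1}=0$. For $i=n,\dots,0$, take an $\I^f_i$-cover $\Phi_i\colon F^i\to Z^{i+1}$ and set
\[
G^i=F^i\oplus J^i,\qquad Z^i=\Ker\Phi_i\oplus J^i\subseteq G^i .
\]
With the differentials $(\Phi_i,0)$, this is an $f$-complex. We define $C(f,\kappa)=Z^0$. It belongs to $\Inj\C_f$ by Proposition~\ref{prop:inj}.
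\end{Constr}

If $\kappa$ is the characteristic function of a subset $\mathcal S$ of a fibre of $f$, then $C(f,\kappa)$ is the module $C_{\mathcal S}$ of \cite[Notation 5.2]{STH}. For $\mathcal S=\{\p\}$ it is the module $C_\p$ of the Introduction. From now on we denote the latter by $C(f,\p)$, and reserve subscripts for localization.

\begin{Notation}
For $X\in\Inj\C_f$, let $\rho_X(\p)$ be the rank of the $k(\p)$-linear map
\[
\Ext_R^{f(\p)}(k(\p),X)\longrightarrow\Ext_R^{f(\p)}(k(\p),X_\p).
\]
Clearly $\rho_{X\oplus X'}=\rho_X+\rho_{X'}$ and $\rho_X(\p)\le\mu^{f(\p)}(\p,X)$.
\end{Notation}

\begin{Lemma}\label{lem:rank}
If $X=C(f,\kappa)$, then $\rho_X=\kappa$.
\end{Lemma}

\begin{proof}
Let $i=f(\p)$. The associated primes of a homomorphic image of $k(\p)$ contain $\p$, so $k(\p)$ has no non-zero maps to $G^{i-1}$ or to $G^{i-1}_\p$. Hence $\rho_X(\p)$ is the rank of
\[
\Hom_R(k(\p),Z^i)\longrightarrow\Hom_R(k(\p),Z^i_\p).
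\]
The summand $J^i$ of $Z^i$ contributes $\kappa(\p)$, because $J^i\to J^i_\p$ is a split epimorphism.

It remains to show that $L=\Ker\Phi_i$ contributes nothing. Suppose that some $h\colon k(\p)\to L$ has non-zero composite with $L\to L_\p$. This composite is $R_\p$-linear, so $h$ is injective. For $M=E(R/\p)/k(\p)$, Lemma~\ref{lem:vanish} gives $\Ext^1_R(M,Z^i)\cong\Ext_R^{i+1}(M,X)=0$. Therefore $h$ extends to a map $E(R/\p)\to L$, which is again injective. Its image is a non-zero direct summand of $F^i$ inside the kernel of the cover $\Phi_i$, a contradiction.
\end{proof}

\begin{Th}\label{thm:iso}
Let $R$ be a commutative noetherian ring and $f$ a depth function.
\begin{itemize}
\item[(i)] The assignments $\kappa\mapsto C(f,\kappa)$ and $X\mapsto\rho_X$ are inverse bijections between the cardinal-valued functions on $\Spec R$ and the isomorphism classes of modules in $\Inj\C_f$.
\item[(ii)] $C(f,\kappa)$ is isomorphic to a direct summand of $C(f,\kappa')$ if and only if $\kappa\le\kappa'$.
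\item[(iii)] $C(f,\kappa)$ is a cotilting module inducing $\C_f$ if and only if $\kappa(\p)\ne0$ for all $\p\in\Max f$.
\end{itemize}
Thus every cotilting $R$-module is isomorphic to $C(f,\kappa)$ for exactly one pair $(f,\kappa)$ as in {\rm(iii)}.
\end{Th}

\begin{proof}
(i) By Lemma~\ref{lem:rank}, it suffices to show that each $X\in\Inj\C_f$ arises from Construction~\ref{constr}. We refine the argument for \cite[Theorem 5.3]{STH}. The minimal injective coresolution $G$ of $X$ is an $f$-complex in degrees $0,\dots,n$. Hence $G^i=F^i\oplus J^i$, where $F^i\to Z^{i+1}(G)$ is an $\I^f_i$-cover and $J^i\subseteq Z^i(G)$.

Suppose that $J^i$ has a summand $E(R/\p)$ with $f(\p)<i$. Its inclusion into $Z^i(G)$ lifts to $G^{i-1}$. The image of the lift is a non-zero submodule meeting $Z^{i-1}(G)$ trivially, which contradicts minimality. So the modules $J^i$ are as in Construction~\ref{constr} for some $\kappa$. By uniqueness of covers and descending induction on $i$, the module $Z^i(G)$ is isomorphic to the module $Z^i$ of that construction. For $i=0$ we obtain $X\cong C(f,\kappa)$.

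(ii) This follows from (i) and the additivity of $\rho$.

(iii) Let $\kappa_0$ be the characteristic function of $\Max f$, and let $\mathcal S_j=\Max f\cap f^{-1}(j)$. By \cite[Theorem 5.3]{STH}, the module $C_{\mathcal S_0}\oplus\dots\oplus C_{\mathcal S_n}$ is cotilting, induces $\C_f$, and is a direct summand of every cotilting module inducing $\C_f$. By (i), it is isomorphic to $C(f,\kappa_0)$. So the condition $\kappa\ge\kappa_0$ is necessary by (ii). If the condition holds, then $\Prod C(f,\kappa)=\Inj\C_f=\Prod C(f,\kappa_0)$, whence $C(f,\kappa)$ is cotilting and induces $\C_f$.
\end{proof}

\begin{Cor}\label{cor:bass}
Let $C$ be a pointwise ample cotilting module inducing $\C_f$. Then $\mu^i(\p,C)\ne0$ if and only if $i=f(\p)$. Moreover, if a localization $C_S$ is cotilting, then it induces $\C_{f_S}$.
\end{Cor}

\begin{proof}
Let $X$ be a cotilting module with depth function $g$ over a local ring with maximal ideal $\m$. Then $\id X\le g(\m)\le\depth X$, and $\mu^{g(\m)}(\m,X)\ne0$ by Theorem~\ref{thm:iso}(iii). Applied to the localization of $C$ at $\p$, this shows that $\mu^i(\p,C)\ne0$ for exactly one $i$, namely for the injective dimension $e(\p)$ of that localization.

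The function $e$ is order-preserving, and $e\ge f$ because $C\in\C_f$. Given $\p$, choose $\q\in\Max f$ with $\q\supseteq\p$ and $f(\q)=f(\p)$. Theorem~\ref{thm:iso}(iii) gives $e(\q)=f(\q)$, so $e(\p)\le f(\p)$. Thus $e=f$.

If $C_S$ is cotilting, then it is pointwise ample. By the first part, its depth function is determined by its Bass numbers, and so equals $f_S$.
\end{proof}

% ---------------------------------------------------------------------
\section{Constructing ample cotilting modules}\label{sec:ample}

Our existence theorem requires the following condition on the ring:
\begin{itemize}
\item[(CM)] for each prime $\p$, the domain $R/\p$ is a homomorphic image of a Cohen--Macaulay ring.
\end{itemize}
It clearly holds for algebras essentially of finite type over $\mathbb Z$, a field, or a complete local ring. It also holds for all excellent rings. Indeed, an excellent ring with a codimension function is a homomorphic image of a Cohen--Macaulay ring \cite{Kaw}, and on a catenary domain the height is such a function.

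The first lemma is a variant of the uniform annihilation of local cohomology \cite{Zh}. Homomorphic images of Cohen--Macaulay rings play a related role in \cite{HNS}.

\begin{Lemma}\label{lem:ann}
Let $A$ be a domain which is a homomorphic image of a Cohen--Macaulay ring. Let $g$ be a level function on $\Spec A$ with $g(\q)\le g(0)+\htt\q$ for all $\q$. Then there is $0\ne a\in A$ such that $aH^j(G)=0$ for every $g$-complex $G$ and all $j>g(0)$.
\end{Lemma}

\begin{proof}
Write $A=B/P$ with $B$ Cohen--Macaulay, and let $h=\htt P$. The complex $\Omega=\RHom_B(A,B)[h]\in\D(A)$ is bounded below and has finitely generated cohomology modules. For a prime $\q=Q/P$, adjunction gives
\[
\RHom_{A_\q}(k(\q),\Omega_\q)\cong\RHom_{B_Q}(k(\q),B_Q)[h].
\]
Hence $\depth\Omega_\q=\htt Q-h\ge\htt\q$. Put $l=\max g-g(0)$ and $M=\tau_{\le l}\Omega$. The triangle $(\tau_{>l}\Omega)[-1]\to M\to\Omega\to\tau_{>l}\Omega$ shows that
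\[
\depth M_\q\ge\min\{\htt\q,l\}\ge g(\q)-g(0).
\]
By Lemma~\ref{lem:vanish}, $\Hom_{\D(A)}(M,G[j])=0$ for $j>g(0)$.

Let $K$ be the quotient field of $A$. Since $H^0(M)\otimes_AK\cong\Ext^h_{B_P}(K,B_P)\ne0$, the field $K$ is a direct summand of $M\otimes_AK$ in $\D(K)$. Morphisms between complexes with bounded, finitely generated cohomology commute with localization. Clearing denominators, we obtain morphisms $A\to M\to A$ whose composite is multiplication by some $a\ne0$. Multiplication by $a$ on $H^j(G)=\Hom_{\D(A)}(A,G[j])$ therefore factors through $\Hom_{\D(A)}(M,G[j])$.
\end{proof}

The obstruction in Corollary~\ref{cor:loc} does not involve the terms of $G$ in degrees $\le f(\p)$. We are free to replace these by a longer tail, and we choose its length to match the projective dimension of $k(\p)$ over $R/\p$.

\begin{Prop}\label{prop:tail}
Let $G$ be an $f$-complex, and let $\p$ be a prime disjoint from a multiplicative set $S$. Put $A=R/\p$, $K=k(\p)$ and $W=\{\q\supseteq\p\mid f(\q)\ge f(\p)+2\}$. Assume one of the following:
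\begin{itemize}
\item[(a)] $W=\emptyset$;
\item[(b)] $A$ is a homomorphic image of a Cohen--Macaulay ring, and there is an integer $\delta\ge\pd_AK$ with $f(\q)-f(\p)+\delta\le\htt(\q/\p)$ for all $\q\in W$.
\end{itemize}
Then $H^i\Hom_R(K,\Gamma_SG)=0$ for all $i\ge f(\p)+2$.
\end{Prop}

\begin{proof}
Regard $\bar f=f-f(\p)$ as a level function on $\Spec A$, and let $D=\Hom_R(A,G)[f(\p)]$. Each $D^i$ is an injective $A$-module and a submodule of $G^{i+f(\p)}$. So $D$ is an $\bar f$-complex over $A$, by adjunction and Lemma~\ref{lem:fields}. We have to prove that
\begin{equation}\label{eq:goal}
H^i\Hom_A(K,\Gamma_SD)=0\quad\text{for } i\ge2.
\end{equation}

In case (a), the class $\I^{\bar f}_i$ contains all injective $A$-modules for $i\ge1$. By descending induction on $i\ge1$, the precover $D^i\to Z^{i+1}(D)$ is a split epimorphism and $Z^i(D)$ is injective. Thus $D^{\ge1}$ is the direct sum of $Z^1(D)[-1]$ and a contractible complex, and \eqref{eq:goal} follows.

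In case (b), define a level function $g$ on $\Spec A$ by $g=\bar f$ on $W$ and $g=-\delta$ elsewhere. Then $\I^g_i=\I^{\bar f}_i$ for $i\ge1$, and $\I^g_i=0$ for $i<-\delta$. Extend $D^{\ge1}$ to a $g$-complex $\tilde D$ by choosing, successively for $i=0,-1,\dots,-\delta$, an $\I^g_i$-precover $\tilde D^i\to Z^{i+1}(\tilde D)$. The inequality in (b) shows that $g(\q)\le g(0)+\htt\q$ on $\Spec A$. By Lemma~\ref{lem:ann}, some $a\ne0$ annihilates $H^j(\tilde D)$ for all $j>-\delta$.

Let $L$ be either $\tilde D$ or $\tilde D_S$. It is a bounded complex of injective $A$-modules, so there is a spectral sequence
\[
\Ext^l_A(K,H^j(L))\Longrightarrow H^{l+j}\Hom_A(K,L).
\]
The terms with $l>\delta$ vanish because $\pd_AK\le\delta$. The terms with $j>-\delta$ vanish because $a$ acts on them both invertibly and as zero. Hence $H^i\Hom_A(K,L)=0$ for $i\ge1$. By \eqref{eq:split}, it follows that $H^i\Hom_A(K,\Gamma_S\tilde D)=0$ for $i\ge2$. This is \eqref{eq:goal}, since $D$ and $\tilde D$ agree in degrees $\ge1$.
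\end{proof}

Recall that $f$ is \emph{slow} if \eqref{eq:slow} holds for all primes $\p\subseteq\q$.

\begin{Th}\label{thm:exist}
Let $f$ be a depth function. Assume either that $f\le1$, or that $f$ is slow and $R$ satisfies {\rm(CM)}. Then $X_S\in\Inj\C_{f_S}$ for every $X\in\Inj\C_f$ and every multiplicative set $S$. Moreover, $C(f,\kappa)$ is ample whenever $\kappa$ has no zeros. In particular, $\prod_\p C(f,\p)$ is ample.
\end{Th}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop:tail} at a prime $\p$, keeping the notation used there. We may assume that $W\ne\emptyset$, so that $f$ is slow and (CM) holds. Let $t\ge0$ be least with $|\Spec A|\le\aleph_t$; it is finite by \eqref{eq:slow}. The field $K$ is obtained from $A$ by inverting one non-zero element of each non-zero prime. So $K$ is a direct limit of copies of $A$ over a directed set of cardinality at most $\aleph_t$. Such a limit of projective modules has projective dimension at most $t+1$ \cite[\S2]{Os2}. We take $\delta=t+1$.

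Let $\q\in W$ and $d=\htt(\q/\p)$. By \eqref{eq:slow}, $d\ge t+3$. Choose a chain of primes $\p=\p_0\subsetneq\dots\subsetneq\p_d=\q$. Its length is maximal, so $\htt(\p_j/\p_i)=j-i$ for $i\le j$. Slowness and the minimality of $t$ give $f(\p_{t+2})\le f(\p)+1$. Slowness also gives $f(\p_{j+1})\le f(\p_j)+1$ for all $j$. Therefore
\[
f(\q)-f(\p)\le1+(d-t-2)=d-\delta ,
\]
as required.

The first claim now follows from Propositions~\ref{prop:inj} and~\ref{prop:tail} and Corollary~\ref{cor:loc}. If $\p\cap S=\emptyset$, then $X\to X_\p$ factors through $X_S$, so $\rho_{X_S}(\p_S)\ge\rho_X(\p)$. Hence, if $\rho_X$ has no zeros, then $X_S$ is cotilting by Theorem~\ref{thm:iso}. Finally, $X=\prod_\p C(f,\p)$ lies in $\Inj\C_f$ and has every $C(f,\p)$ as a direct summand, so $\rho_X$ has no zeros.
\end{proof}

% ---------------------------------------------------------------------
\section{Obstructions to ampleness}

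Throughout this section, $(A,\m,k)$ is a local domain of dimension $d\ge1$ with quotient field $K$, and $E$ is the injective hull of $k$ over $A$. A submodule $N\subseteq K$ is called \emph{saturated} if $\Hom_A(k,K/N)=0$. Equivalently, $N$ contains every $z\in K$ which is annihilated modulo $N$ by a power of $\m$.

We first show that ampleness forces an abundance of saturated submodules.

\begin{Lemma}\label{lem:lift}
Let $C$ be a pointwise ample cotilting module inducing $\C_f$, and let $\p\subseteq\q$ satisfy $f(\q)\ge f(\p)+2$. Put $A=R_\q/\p R_\q$ and $\lambda=\max\{1,\rho_C(\q)\}$. Let $T\subseteq A$ be a multiplicative set meeting $\m$. Assume that $C$ is ample, or that $T$ is the complement of a prime.

Then the kernel of each homomorphism $\varphi\colon K\to E^{(\lambda)}$ contains a saturated submodule $N$ with $N_T=K$.
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor:bass}, $\mu^{f(\q)}(\q,C)\ge\lambda$. This is all we need to know about $\lambda$, and by the same corollary we may localize at $\q$. So assume that $R$ is local with maximal ideal $\q$. Let $S\subseteq R$ be the preimage of $T$, and let $G$ be the minimal injective coresolution of $C$. The module $C_S$ is cotilting and induces $\C_{f_S}$. Hence $G_S$ is an $f_S$-complex by Proposition~\ref{prop:inj}.

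Put $n=f(\q)$. Then $G^{n+1}=0$ and $\q\notin\Ass G^{n-1}$. As $S$ meets $\q$, we have $E^{(\lambda)}\subseteq E(R/\q)^{(\lambda)}\subseteq\Gamma_SG^n$. Thus $\varphi$ is an $n$-cocycle of $\Hom_R(K,\Gamma_SG)$. By Corollary~\ref{cor:loc}, it factors through a map $\psi\colon K\to\Gamma_SG^{n-1}$. The submodule $N=\Ker\psi$ has the required properties.
\end{proof}

The cardinals enter through a standard polarized partition argument.

\begin{Lemma}\label{lem:box}
Let $r\ge0$, let $|U_i|=\aleph_i$ for $1\le i\le r$, and let $\chi$ be a function from $U_1\times\dots\times U_r$ to the positive integers. Then there are $n\ge1$ and $n$-element subsets $F_i\subseteq U_i$ such that $\chi$ has the constant value $n$ on $F_1\times\dots\times F_r$.
\end{Lemma}

\begin{proof}
For $r=0$ the product is a point, and we let $n$ be the value of $\chi$. For $r>0$, induction provides a tuple $(n,F_1,\dots,F_{r-1})$ for each of the functions $\chi(-,\gamma)$ with $\gamma\in U_r$. There are only $\aleph_{r-1}$ tuples, so one of them occurs for infinitely many $\gamma$. Let $F_r$ consist of $n$ of these elements.
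\end{proof}

\begin{Prop}\label{prop:bad}
Assume that $d\le2$ or $|k|\ge\aleph_{d-2}$, and let $P$ be a prime of $A$ of height $d-1$. Then there is a homomorphism $\varphi\colon K\to E$ whose kernel contains no saturated submodule $N$ with $N_P=K$.
\end{Prop}

\begin{proof}
If $d=1$, the only saturated $N$ with $N_P=K$ is $K$ itself, and any $\varphi\ne0$ will do. So let $r=d-2\ge0$. Since $\dim A/P=1$, for each $u\in A\setminus P$ there is a least integer $o(u)\ge0$ with $\m^{o(u)}\subseteq P+Au$. Note that $o(uu')\le o(u)+o(u')$.

Choose $x,y_1,\dots,y_r\in P$ forming a system of parameters of $A_P$. For $n\ge1$, let $I_n=(x^n,y_1^{n^2},\dots,y_r^{n^2})$. As $P$ is minimal over $I_n$, there is $v_n\in A\setminus P$ which multiplies a power of $P$ into $I_n$. Put $l_n=o(v_n)+n^{r+1}$. Finally, let $Q\subseteq P$ be a prime minimal over $(y_1,\dots,y_r)$. Then $\htt Q\le r$, so $Q\ne P$, and hence $x\notin Q$.

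\smallskip
\emph{Construction of $\varphi$.} The module $\bar E=(0:_EQ)$ is injective, hence divisible, over the domain $A/Q$. Starting from $e_0=0$, we construct $e_n\in\bar E$ for $n\ge1$ such that
\begin{equation}\label{eq:en}
xe_n=e_{n-1},\quad\text{and}\quad ue_n\ne0\ \text{ for all }u\in A\setminus P\text{ with }o(u)\le l_n .
\end{equation}
Choose $e'\in\bar E$ with $xe'=e_{n-1}$, and choose $c$ with $\m^ce'=0$. Since $(0:_EP)$ is a faithful $A/P$-module, it has an element $e''$ with $\m^{c+l_n}e''\ne0$. Put $e_n=e'+e''$, so that $xe_n=e_{n-1}$. If $ue_n=0$ and $o(u)\le l_n$, then $e''$ is annihilated by $P+\m^cu\supseteq\m^{c+l_n}$, which is false. This proves \eqref{eq:en}.

The rule $x^{-n}\mapsto e_n$ defines a homomorphism $(A/Q)_x\to E$, which we extend to $k(Q)$. Let $\varphi\colon K\to E$ be any extension of the composite $A_Q\to k(Q)\to E$.

\smallskip
\emph{An element of $N$ outside the kernel.} Let $N$ be saturated with $N_P=K$. For $1\le i\le r$, choose a set $U_i$ of $\aleph_i$ units of $A$ with pairwise distinct residues in $k$. For $\gamma\in U_i$ we have $y_i-\gamma x\notin Q$. For each $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_r)\in\prod_iU_i$, choose $u_{\boldsymbol\gamma}\in A\setminus P$ with
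\[
u_{\boldsymbol\gamma}\prod_{i=1}^r(y_i-\gamma_ix)^{-1}\in N .
\]
Apply Lemma~\ref{lem:box} to $\chi(\boldsymbol\gamma)=1+o(u_{\boldsymbol\gamma})$ to obtain $n$ and $F_1,\dots,F_r$. Let $u$ be the product of the $n^r$ elements $u_{\boldsymbol\gamma}$ with $\boldsymbol\gamma\in\prod_iF_i$. Then $o(u)\le n^{r+1}$, and
\[
uL_1\cdots L_r\subseteq N,\qquad\text{where } L_i=\sum_{\gamma\in F_i}A\,(y_i-\gamma x)^{-1}.
\]
For $r=0$, this just says that $u\in N$.

Put $\pi_i=\prod_{\gamma\in F_i}(y_i-\gamma x)$ and $w_i=x^n/\pi_i$. Clearly $1\in L_i$. The differences of distinct elements of $F_i$ are units, so the partial fraction decomposition
\[
w_i=\sum_{\gamma\in F_i}\Big(\prod_{\gamma'\in F_i\setminus\{\gamma\}}(\gamma-\gamma')^{-1}\Big)\frac{x}{y_i-\gamma x}
\]
shows that $w_i\in L_i$ as well. Hence the element $z=ux^{-n}w_1\cdots w_r$ satisfies
\[
x^nz=u\prod_jw_j\in N\qquad\text{and}\qquad\pi_iz=u\prod_{j\ne i}w_j\in N .
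\]
Since $y_i^n\equiv\pi_i$ modulo $x$, we have $y_i^{n^2}\in(\pi_i,x^n)$. Therefore $I_nz\subseteq N$, and $v_nz$ is annihilated modulo $N$ by a power of $P$. It is also annihilated modulo $N$ by an element outside $P$, because $N_P=K$. As $N$ is saturated, $v_nz\in N$.

On the other hand, $w_i$ lies in $A_Q$, and it has the same image in $k(Q)$ as the unit $\prod_{\gamma\in F_i}(-\gamma)^{-1}$ of $A$. So $\varphi(v_nz)$ is a unit multiple of $v_nue_n$. This is non-zero by \eqref{eq:en}, since $o(v_nu)\le l_n$.
\end{proof}

When the residue field is small, power series can take over part of its role.

\begin{Prop}\label{prop:complete}
Assume that $d\ge3$ and $2^{\aleph_0}\ge\aleph_{d-2}$. Assume also that $A$ has a complete local subring $(\Lambda,\n)$ with $0\ne\n\subseteq\m$, and let $0\ne s\in\n$. Put $\lambda=1$ if $d=3$, and $\lambda=\aleph_{d-2}$ otherwise. Then there is a homomorphism $\varphi\colon K\to E^{(\lambda)}$ whose kernel contains no saturated submodule $N$ with $N_s=K$.
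\end{Prop}

\begin{proof}
Let $r=d-1$, and extend $s$ to a system of parameters $s,y_1,\dots,y_r$ of $A$. Let $U\subseteq s\Lambda$ be the set of sums $\sum_{j\ge1}\varepsilon_js^j$ with $\varepsilon_j\in\{0,1\}$. Two sums with different coefficients differ by a unit times a power of $s$. Thus $|U|=2^{\aleph_0}$. Moreover, $U$ is finite modulo each power of $s$.

For $\boldsymbol\gamma\in U^r$, put $b_{\boldsymbol\gamma}=\prod_i(y_i-\gamma_i)^{-1}$, and choose a prime $P_{\boldsymbol\gamma}$ minimal over $(y_1-\gamma_1,\dots,y_r-\gamma_r)$. This prime differs from $\m$, so it does not contain $s$. Consequently, it contains no $y_i-\gamma$ with $\gamma\in U\setminus\{\gamma_i\}$. Hence $b_{\boldsymbol\gamma'}/b_{\boldsymbol\gamma}\in P_{\boldsymbol\gamma}A_{P_{\boldsymbol\gamma}}$ for $\boldsymbol\gamma'\ne\boldsymbol\gamma$. It follows that in any relation $\sum a_{\boldsymbol\gamma}b_{\boldsymbol\gamma}=0$ over $A$, each $a_{\boldsymbol\gamma}$ lies in $P_{\boldsymbol\gamma}$. Since $E^{(\lambda)}$ is injective, we may prescribe the values $\varphi(b_{\boldsymbol\gamma})$ freely, subject only to $P_{\boldsymbol\gamma}\varphi(b_{\boldsymbol\gamma})=0$. Fix subsets $U_i\subseteq U$ with $|U_i|=\aleph_{i-1}$ for $1\le i\le r$.

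\smallskip
\emph{The case $d=3$.} List all functions $U_1\to\omega$ as $(c_\beta)_{\beta\in U}$. For $\alpha\in U_1$ and $\beta\in U$, choose $\varphi(b_{\alpha,\beta})\in E$ annihilated by $P_{\alpha,\beta}$ but not by $s^{c_\beta(\alpha)}$. Let $N$ be saturated with $N_s=K$. There is an unbounded function $c\colon U_1\to\omega$ with $s^{c(\alpha)}/(y_1-\alpha)\in N$ for all $\alpha$. Choose $\beta$ with $c_\beta=c$, and then choose $\alpha$ with $s^{c(\alpha)}/(y_2-\beta)\in N$. The element $s^{c(\alpha)}b_{\alpha,\beta}$ is annihilated modulo $N$ by $y_1-\alpha$, by $y_2-\beta$ and by a power of $s$. So it lies in $N$, but it does not lie in $\Ker\varphi$.

\smallskip
\emph{The case $d>3$.} Let the $\varphi(b_{\boldsymbol\gamma})$ for $\boldsymbol\gamma\in\prod_iU_i$ be linearly independent elements of the socle of $E^{(\lambda)}$. We claim that for $0\le j\le r$ and any submodule $N\subseteq K$ with $N_s=K$, some element
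\[
z=\prod_{i=1}^j\Big(\frac1{y_i-\gamma_i}-\frac1{y_i-\gamma_i'}\Big),\qquad\gamma_i\ne\gamma_i'\text{ in }U_i,
\]
is annihilated modulo $N$ by a power of $(s,y_1,\dots,y_j)$.

For $j=0$ take $z=1$. Assume the claim for some $j<r$, and write $y=y_{j+1}$. Apply the claim to $(y-\gamma)N$ for each $\gamma\in U_{j+1}$. There are fewer than $\aleph_j$ candidates for $z$, so the same $z$ serves for infinitely many $\gamma$. Choose $l$ with $s^lz\in N$, and choose two of these elements $\gamma\ne\gamma'$ which are congruent modulo $s^l$. Then $z'=z/(y-\gamma)-z/(y-\gamma')$ is annihilated modulo $N$ by a power of $(s,y_1,\dots,y_j)$. Moreover,
\[
(y-\gamma)(y-\gamma')z'=(\gamma-\gamma')z\in N ,
\]
and $(y-\gamma)(y-\gamma')\equiv y^2$ modulo $s$. This proves the claim for $j+1$.

If $N$ is saturated, then the element $z$ obtained for $j=r$ lies in $N$. It is a signed sum of $2^r$ elements $b_{\boldsymbol\gamma}$ with distinct indices, so $\varphi(z)\ne0$.
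\end{proof}

% ---------------------------------------------------------------------
\section{Ampleness and cardinality}

Lemma~\ref{lem:lift} and Proposition~\ref{prop:bad} combine to give a restriction which is valid for every commutative noetherian ring. It contains \cite[Theorem 6.7]{STH} as a special case.

\begin{Th}\label{thm:nec}
Suppose that $\C_f$ is induced by a pointwise ample cotilting module. If $\p\subseteq\q$ and $f(\q)\ge f(\p)+2$, then $\htt(\q/\p)\ge3$ and $|k(\q)|\le\aleph_{\htt(\q/\p)-3}$.
\end{Th}

\begin{proof}
Otherwise Proposition~\ref{prop:bad} applies to $A=R_\q/\p R_\q$ and any prime $P$ of height $\dim A-1$. This contradicts Lemma~\ref{lem:lift} for $T=A\setminus P$.
\end{proof}

We can now prove the main result.

\begin{Th}\label{thm:main}
Let $R$ satisfy {\rm(CM)}, and let $f$ be a depth function. Each of the following conditions implies the next:
\begin{itemize}
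\item[(i)] $f$ is slow;
\item[(ii)] $C(f,\kappa)$ is ample for every $\kappa$ without zeros;
\item[(iii)] $\prod_\p C(f,\p)$ is ample;
\item[(iv)] $\C_f$ is induced by an ample cotilting module;
\item[(v)] $\C_f$ is induced by a pointwise ample cotilting module.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] All five conditions are equivalent if $|\Spec R/\p|\le\aleph_0\cdot|k(\q)|$ for all $\p\subseteq\q$. This is so if $\Spec R$ is countable, or if $R$ is essentially of finite type over a field or over $\mathbb Z$.
\item[(b)] If $R$ is essentially of finite type over a complete local ring, then {\rm(i)} and {\rm(ii)} are equivalent. Under the Continuum Hypothesis, so are {\rm(i)--(iv)}.
\end{itemize}
\end{Th}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are contained in Theorem~\ref{thm:exist} and its proof, and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear. For the converses, let $\p\subseteq\q$ violate \eqref{eq:slow}, and put $d=\htt(\q/\p)$. By Theorem~\ref{thm:nec}, condition (v) can hold only if
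\begin{equation}\label{eq:gap}
d\ge3\quad\text{and}\quad|k(\q)|<\aleph_{d-2}\le|\Spec R/\p| .
\end{equation}
The hypothesis of (a) rules this out. It holds for the algebras listed in (a), because a noetherian ring $R$ has at most $\aleph_0\cdot|R|$ ideals.

For (b), we may assume \eqref{eq:gap}. Let $(\Lambda,\n,k_0)$ be the image of the complete local ring in $(A,\m)=R_\q/\p R_\q$. Then $|\Lambda|=|R/\p|\ge\aleph_{d-2}$, while the subring $\Lambda/(\m\cap\Lambda)$ of $k(\q)$ has smaller cardinality. A complete local domain with residue field $k_0$ has cardinality $|k_0|^{\aleph_0}$ unless it is a field. It follows that $\m\cap\Lambda=\n\ne0$, and that
\[
|k_0|<\aleph_{d-2}\le|k_0|^{\aleph_0}.
\]
Since $|k_0|<\aleph_\omega$, Hausdorff's formula gives $|k_0|^{\aleph_0}=|k_0|\cdot2^{\aleph_0}$. Hence $2^{\aleph_0}\ge\aleph_{d-2}$, and Proposition~\ref{prop:complete} applies. By Lemma~\ref{lem:lift}, an ample module $C$ inducing $\C_f$ must have $\rho_C(\q)<\aleph_{d-2}$. So (ii) fails. Under the Continuum Hypothesis we have $d=3$, and the same two results show that (iv) fails.
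\end{proof}

\begin{Cor}\label{cor:large}
Let $R$ be a commutative noetherian ring containing a field of cardinality at least $\aleph_\omega$. Then $\C_f$ is induced by an ample cotilting module if and only if $f\le1$.
\end{Cor}

\begin{proof}
Depth functions vanish at minimal primes. Now apply Theorems~\ref{thm:exist} and~\ref{thm:nec}.
\end{proof}

\begin{Cor}\label{cor:affine}
Let $k$ be a field with $\aleph_0\cdot|k|=\aleph_t$, where $t<\omega$.
\begin{itemize}
\item[(i)] Over a finitely generated $k$-algebra, $\C_f$ is induced by an ample cotilting module if and only if $f(\q)\le f(\p)+1$ for all $\p\subseteq\q$ with $\htt(\q/\p)\le t+2$.
\item[(ii)] The largest injective dimension of an ample cotilting module over $k[x_1,\dots,x_e]$ is $\lceil e/(t+2)\rceil$.
\end{itemize}
Consequently, $\mathbb C[x_1,x_2,x_3,x_4]$ has an ample cotilting module of injective dimension $2$ if and only if $2^{\aleph_0}=\aleph_1$.
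\end{Cor}

\begin{proof}
(i) By Noether normalization, $|\Spec R/\p|=\aleph_t$ for each non-maximal prime $\p$. So the stated condition is slowness, and Theorem~\ref{thm:main}(a) applies.

(ii) By Proposition~\ref{prop:inj} and Theorem~\ref{thm:iso}(iii), a cotilting module inducing $\C_f$ has injective dimension $\max f$. A saturated chain of primes starting at $0$ can be cut into at most $\lceil e/(t+2)\rceil$ pieces of length at most $t+2$. Since $f(0)=0$, part (i) gives the upper bound. It is attained by the depth function $f(\p)=\lceil\htt\p/(t+2)\rceil$.

For the last statement, write $2^{\aleph_0}=\aleph_t$, so that $t\ge1$. If $t$ is infinite, use Corollary~\ref{cor:large}. If $t$ is finite, then $\lceil4/(t+2)\rceil$ equals $2$ for $t=1$ and equals $1$ for $t\ge2$.
\end{proof}

\begin{Remark}
Theorems~\ref{thm:iso} and~\ref{thm:nec} hold for all commutative noetherian rings, but we do not obtain a numerical criterion for ampleness in that generality. Our existence proof uses (CM), and the converse uses the hypotheses in Theorem~\ref{thm:main}(a) or (b). In particular, for $\mathbb F_2[[x_1,\dots,x_e]]$ with $e\ge4$, we have not decided whether (iv) implies (i) in Theorem~\ref{thm:main} when the Continuum Hypothesis fails.
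\end{Remark}

% ---------------------------------------------------------------------
\end{document}
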